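\documentclass[pra,onecolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\ec}{\epsilon_c}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\PP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\title{Low-Dimensional Stochastic Projected Gross-Pitaevskii Equation\\ with a Transversely Quantized Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the number-damping and energy-damping coefficients of the 1D and 2D stochastic projected Gross-Pitaevskii equation for any ratio of the transverse trap quantum to the temperature. Existing reductions model the reservoir as a 3D continuum. Here its discrete transverse levels are kept, and both coefficients are obtained as explicit series. The results cover the regime of a low-dimensional thermal cloud, which was previously excluded, and they also correct the theory at high temperature. The energy-damping kernel diverges as $1/|k|$ at long wavelength in both dimensions, so the 1D noise has no white-noise limit. The established kernels are recovered for a nondegenerate reservoir, but they are not the high-temperature limit when a low-dimensional superfluid is present. In 1D the kernel is independent of the cutoff, we bound the error of its Markov approximation, and for a low cutoff one dimensionless number fixes both damping terms.
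\end{abstract}
\maketitle

\section{Introduction}
The stochastic projected Gross-Pitaevskii equation (SPGPE) describes the highly occupied modes of a Bose gas as a classical field coupled to a thermal reservoir~\cite{GD,Review}. Collisions that transfer atoms to or from the reservoir give number damping~\cite{BGD}, and collisions that transfer only energy and momentum give energy damping~\cite{RBB}. The coefficients of both terms can be calculated from the scattering length and the state of the reservoir.

Bradley, Rooney and McDonald~\cite{BRM} obtained 1D and 2D forms of the SPGPE by projecting the 3D equation onto the ground state of a tight trap of frequency $\Omega$. Their theory requires $\mu\ll\hbar\Omega\lesssim k_BT$, where the second inequality is meant to keep the thermal cloud three-dimensional. They left the regime $k_BT<\hbar\Omega$ open. Their kernels have since been applied to vortex friction~\cite{Mehdi} and to linear relaxation~\cite{KBlin}. Krause and Bradley have added a third, evaporative, process~\cite{KBevap}, and have recently removed the cutoff from the energy-damping kernel by using a Bogoliubov reservoir~\cite{KBred}. That kernel is also obtained by projection from a 3D continuum.

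There is reason to doubt the continuum description even when $k_BT\gg\hbar\Omega$. Dimensional reduction places the cutoff below the first transverse excited level. The rates in a degenerate gas are dominated by the lowest reservoir states, and these are the states for which transverse quantization matters most.

Discrete transverse levels are familiar in related problems. They have been treated as ideal gases in equilibrium c-field calculations~\cite{Cockburn,Davis}, and they enter studies of soliton decay~\cite{Muryshev} and of thermalization in waveguides~\cite{Mazets,Moller}. Landau damping by a single 2D band is also well understood~\cite{Chung,Ota}. To our knowledge the SPGPE coefficients have not been derived for a reservoir with this level structure.

In this work we carry out that derivation. The coefficients are given by Eqs.~(\ref{gam1}), (\ref{gam2}), (\ref{eps1}) and (\ref{eps2}), with no restriction on $\hbar\Omega/k_BT$. Section~\ref{sec:cont} identifies the limit in which they reduce to the kernels of Ref.~\cite{BRM} and quantifies the difference elsewhere. Section~\ref{sec:valid} examines the regime of validity, and the Appendix treats cutoff dependence, including the scheme of Ref.~\cite{KBred}. All results are analytical.

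\section{C-field theory in a tight trap}\label{sec:cfield}
Consider bosons of mass $m$ with contact interaction $u=4\pi\hbar^2a/m$. The gas is uniform along $D=1$ or $2$ directions $\rr$. It is harmonically confined along the other $d=3-D$ directions $\zz$, with oscillator length $\sigma=\sqrt{\hbar/m\Omega}$. We measure energies from the transverse zero-point energy. A real transverse eigenfunction $\chi_\alpha$ with $n$ quanta then supports a band of energies $n\hbar\Omega+\hbar^2k^2/2m$.

The $C$-region is the part of the $n=0$ band below the cutoff $\ec=\hbar^2k_c^2/2m$. All other states form the $I$-region. Unless stated otherwise, $0<\mu<\ec<\hbar\Omega$. We use the dimensionless variables
\begin{equation}
b=\frac{\hbar\Omega}{k_BT},\qquad \nu=\frac{\mu}{\hbar\Omega},\qquad x_c=\frac{\ec}{\hbar\Omega},\qquad q=\sigma|\kk|,\qquad \varpi=\frac{\omega}{\Omega}.
\end{equation}
For a state of energy $x\hbar\Omega$ we define
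\begin{equation}
N(x)=\frac{1}{e^{b(x-\nu)}-1},\qquad f(x)=-N'(x)=bN(1+N),\qquad N_c=N(x_c).
\end{equation}
Two elementary inequalities will be needed:
\begin{align}
N(y)&\le \frac{x}{y}N(x)\qquad (y\ge x>\nu\ge0),\label{I1}\\
0<-\partial_x\ln f=\partial_\nu\ln f&=b\coth\frac{b(x-\nu)}{2}\le b+\frac{2}{x-\nu}.\label{I2}
\end{align}
The first holds because $(e^t-1)/t$ is increasing, and the second because $\coth t\le1+1/t$.

Write the field operator as $\chi_0(\zz)\hat\psi(\rr)+\hat\eta(\rr,\zz)$. The couplings responsible for number and energy damping are
\begin{align}
H_\gamma&=\int d^D\rr\,(\hat\psi^\dag\hat F+\hat F^\dag\hat\psi),&\hat F&=u\int d^d\zz\,\chi_0\,\hat\eta^\dag\hat\eta\hat\eta,\\
H_\ve&=\int d^D\rr\;\hat V\hat\psi^\dag\hat\psi,&\hat V&=2u\int d^d\zz\,\chi_0^2\,\hat\eta^\dag\hat\eta .
\end{align}
We make the usual SPGPE approximations~\cite{GD,RBB}. The reservoir is an ideal gas in equilibrium, the coupling is kept to second order, and mean-field and principal-value shifts are dropped. The reservoir response is taken to be Markovian, and $\hat\psi$ is replaced by a classical field $\psi$. We do not make the semiclassical approximation in the confined directions.

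At this order the reservoir enters through two spectra, from which the forward-scattering contractions are omitted:
\begin{align}
C_F&=\int dt\,d^D\rr\;e^{-i\mu t/\hbar}\langle\hat F^\dag(\rr,t)\hat F(0,0)\rangle,\\
C_V(\kk,\omega)&=\int dt\,d^D\rr\;e^{i\omega t-i\kk\cdot\rr}\langle\hat V(\rr,t)\hat V(0,0)\rangle .
\end{align}
As usual, the first is evaluated at the wave number and frequency of the condensate. It gives a gain rate $C_F/\hbar^2$. By detailed balance the loss rate at energy $E$ is larger by a factor $e^{(E-\mu)/k_BT}$. Near $E=\mu$ the field amplitude therefore decays at the rate $\gamma(E-\mu)/\hbar$, where
\begin{equation}\label{gdef}
\gamma=\frac{C_F}{2\hbar k_BT}.
\end{equation}
Similarly, by the Kubo formula, a density modulation $\rho=|\psi|^2$ induces a mean potential whose dissipative part is $\hbar\te\,\partial_t\rho$, where
\begin{equation}\label{edef}
\te(\kk,\omega)=\frac{1-e^{-\hbar\omega/k_BT}}{2\hbar^2\omega}\,C_V(\kk,\omega).
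\end{equation}
The Markov approximation replaces this by $\te(\kk)\equiv\te(\kk,0)$. The noises in the SPGPE are the fluctuations of $\hat F$ and $\hat V$, with the same spectra.

For comparison, the continuum kernels of Ref.~\cite{BRM} are
\begin{equation}\label{cont}
\te_1^{\,\rm cont}=\sqrt{32\pi}\,\frac{a^2}{\sigma}N_c\,e^{q^2/2}\,{\rm erfc}\Big(\frac{q}{\sqrt2}\Big),\qquad
\te_2^{\,\rm cont}=8a^2N_c\,e^{q^2/4}K_0\Big(\frac{q^2}{4}\Big).
\end{equation}

\section{Dimensional reduction}
\subsection{Transverse overlaps}
The reduced interaction strength is $g_D=u(2\pi\sigma^2)^{-d/2}$. Both spectra depend on the transverse states only through the weights
\begin{equation}
w_{n_1n_2n_3}=(2\pi\sigma^2)^d\sum_{\alpha_1\alpha_2\alpha_3}\Big(\int d^d\zz\,\chi_0\chi_{\alpha_1}\chi_{\alpha_2}\chi_{\alpha_3}\Big)^2\ge0,
\end{equation}
where $\alpha_i$ runs over the states with $n_i$ quanta. The Hermite functions are uniformly bounded, so these weights grow at most polynomially.

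Generating functions are a standard tool for such integrals (see, e.g., Ref.~\cite{Wang}). For one direction, with $\sigma=1$, Mehler's formula reads
\begin{equation}
\sum_n\zeta^n\chi_n(z)\chi_n(z')=\frac{\exp[-\frac12(AX^2+Y^2/A)]}{\sqrt{\pi(1-\zeta^2)}},\qquad A=\frac{1-\zeta}{1+\zeta},\quad X,Y=\frac{z\pm z'}{\sqrt2}.
\end{equation}
Multiply four copies, with parameters $\zeta_0=0,\zeta_1,\zeta_2,\zeta_3$, and integrate over $X$ and $Y$. The result is
\begin{equation}
\frac2\pi\Big[\prod_i(1-\zeta_i^2)\sum_iA_i\sum_iA_i^{-1}\Big]^{-1/2}.
\end{equation}
With $h=\zeta_1+\zeta_2+\zeta_3-\zeta_1\zeta_2\zeta_3$, expansion gives $\prod_i(1\pm\zeta_i)\sum_iA_i^{\pm1}=4\pm2h$. The $d$ directions factorize, and so
\begin{equation}\label{gen}
\sum_{n_1n_2n_3}w_{n_1n_2n_3}\zeta_1^{n_1}\zeta_2^{n_2}\zeta_3^{n_3}=\Big(1-\frac{h^2}{4}\Big)^{-d/2}=\sum_{j\ge0}c_j\Big(\frac h2\Big)^{2j}.
\end{equation}
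Here $c_j=1$ for $D=1$ and $c_j=B_j\equiv4^{-j}\binom{2j}{j}$ for $D=2$. The weights are symmetric in their indices and vanish unless $n_1+n_2+n_3$ is even. In that case
\begin{equation}\label{w3}
w_{n_1n_2n_3}=\sum_{i=0}^{\min(n_1,n_2,n_3)}\frac{(-1)^i\,c_J\,4^{-J}(2J)!}{i!\,(n_1-i)!\,(n_2-i)!\,(n_3-i)!},\qquad J=\frac{n_1+n_2+n_3}{2}-i.
\end{equation}
Energy damping needs only the special case
\begin{equation}\label{w2}
w_{jl}\equiv w_{j+l,\,j-l,\,0}=c_j\,4^{-j}\binom{2j}{j+l},\qquad |l|\le j,\qquad \sum_lw_{jl}=c_j .
\end{equation}

\subsection{Number damping}
From here on, momenta $\pp$ are in units of $\hbar/\sigma$. Two reservoir atoms with energies $x_i=n_i+p_i^2/2$ collide, and one of them enters the condensate. The other leaves with momentum $\pp_1+\pp_2$ in band $n_3$. Energy conservation, $x_3=x_1+x_2-\nu$, is equivalent to
\begin{equation}
\pp_1\cdot\pp_2=\kappa\equiv n_1+n_2-n_3-\nu .
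\end{equation}
If $x_1,x_2>x_c$ then $x_3>x_c$ as well. Wick's theorem gives two equal contractions in $C_F$, and Eq.~(\ref{gdef}) becomes
\begin{align}
\gamma_D&=\frac{4ba^2}{(2\pi)^D\sigma^2}\sum_{n_1n_2n_3}w_{n_1n_2n_3}\int d^D\pp_1\,d^D\pp_2\;\delta(\pp_1\cdot\pp_2-\kappa)\,\cN(x_1,x_2),\\
\cN(x_1,x_2)&=N(x_1)N(x_2)[1+N(x_1+x_2-\nu)]\,\Theta(x_1-x_c)\Theta(x_2-x_c).
\end{align}
Set $y_i=p_i^2/2$. In 1D the delta function fixes $p_2$, and in 2D it fixes the angle between the momenta. This gives
\begin{align}
\gamma_1&=\frac{2ba^2}{\pi\sigma^2}\sum_{n_1n_2n_3}w_{n_1n_2n_3}\int_0^\infty\frac{dy}{y}\,\cN\Big(n_1+y,\;n_2+\frac{\kappa^2}{4y}\Big),\label{gam1}\\
\gamma_2&=\frac{4ba^2}{\pi\sigma^2}\sum_{n_1n_2n_3}w_{n_1n_2n_3}\int_{4y_1y_2>\kappa^2}\frac{dy_1\,dy_2}{\sqrt{4y_1y_2-\kappa^2}}\,\cN(n_1+y_1,\,n_2+y_2).\label{gam2}
\end{align}
Each integral is finite, since $\kappa\neq0$. We have $\cN\le{\rm const}\times e^{-b(x_1+x_2)}$, and $y_1+y_2\ge|\kappa|$ implies
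\begin{equation}\label{thr}
x_1+x_2\ge\max(n_1+n_2,\,n_3).
\end{equation}
Both series therefore converge exponentially.

When $n_1,n_2\ge1$ the cutoff plays no role, and
\begin{equation}
\cN=\sum_{s,s'\ge1}\min(s,s')\,e^{-sb(x_1-\nu)-s'b(x_2-\nu)}.
\end{equation}
The $y$ integrals of each term are then
\begin{equation}\label{bes}
2K_0\big(b|\kappa|\sqrt{ss'}\big)\quad(D=1),\qquad \frac{\pi}{2b\sqrt{ss'}}\,e^{-b|\kappa|\sqrt{ss'}}\quad(D=2).
\end{equation}
In 1D the channels with $n_3=n_1+n_2$ thus contain a threshold logarithm $\ln(1/\nu)$. The constant accompanying this logarithm is sensitive to the neglected mean-field shifts. The Appendix shows that these channels are subleading for a low cutoff.

\subsection{Energy damping in 1D}
We first obtain an expression valid in both dimensions. Let $\mathbf q=\sigma\kk$. A reservoir atom scatters from band $j+l$ and momentum $\pp-\mathbf q/2$ to band $j-l$ and momentum $\pp+\mathbf q/2$. Call its initial and final energies $x$ and $x'$. Wick's theorem gives the factor $N(x)[1+N(x')]$ in $C_V$. On the energy shell, multiplying this by $1-e^{-b\varpi}$ gives $N(x)-N(x')$. Equation~(\ref{edef}) is then
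\begin{equation}
\te_D(\kk,\omega)=8a^2\sigma^{D-2}\sum_{j,l}w_{jl}\int_{x,x'>x_c}d^D\pp\;\frac{N(x)-N(x')}{\varpi}\,\delta(p_\parallel q-2l-\varpi),
\end{equation}
where $p_\parallel$ is the component of $\pp$ along $\kk$. The delta function sets $p_\parallel=(\varpi+2l)/q$. The mean of the two energies is
\begin{equation}
\bar x=j+\frac{q^2}{8}+\frac{(\varpi+2l)^2}{2q^2}+\frac{p_\perp^2}{2},
\end{equation}
with the remaining component $p_\perp$ present only in 2D. Hence
\begin{equation}\label{full}
\te_D(\kk,\omega)=\frac{8a^2\sigma^{D-2}}{q}\sum_{j,l}w_{jl}\int d^{D-1}p_\perp\,\frac{N(\bar x-\varpi/2)-N(\bar x+\varpi/2)}{\varpi}\,\Theta\Big(\bar x-\frac{|\varpi|}{2}-x_c\Big).
\end{equation}

For $j\ge1$ and $|\varpi|\le1$ the step function equals one. Indeed, either both bands are excited, or one is the ground band and the other has at least two quanta. In both cases $x,x'\ge1$. We denote the sum over $j\ge1$ by $\te_D^{\,\rm ex}$. It does not depend on the cutoff.

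Now take $D=1$ and $\omega=0$. The $j=0$ term requires $q^2/8>x_c$, that is, $|k|>2k_c$. Such wave numbers do not connect two $C$-region modes. The ground band therefore drops out, leaving
\begin{equation}\label{eps1}
\te_1(k)=\frac{8a^2}{\sigma^2|k|}\sum_{j=1}^\infty\sum_{l=-j}^{j}\frac{1}{4^j}\binom{2j}{j+l}f(x_{jl}),\qquad x_{jl}=j+\frac{q^2}{8}+\frac{2l^2}{q^2}.
\end{equation}

\subsection{Energy damping in 2D}
In 2D the ground band contributes, because $p_\perp$ can place both states above the cutoff. For $j\ge1$ we expand $f(x)=b\sum_{s\ge1}s\,e^{-sb(x-\nu)}$ and do the Gaussian integral over $p_\perp$. For $|\kk|<2k_c$ the result is
\begin{equation}\label{eps2}
\te_2(\kk)=\frac{8a^2}{\sigma|\kk|}\bigg[\sqrt2\int_{x_c}^\infty\frac{f(x)\,dx}{\sqrt{x-q^2/8}}+\sqrt{2\pi b}\,\sum_{j=1}^\infty\sum_{l=-j}^j\frac{B_j}{4^j}\binom{2j}{j+l}{\rm Li}_{-1/2}\big(e^{-b(x_{jl}-\nu)}\big)\bigg],
\end{equation}
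where ${\rm Li}$ is the polylogarithm.

\subsection{Summary of the reduced equation}
Let $\PP$ project onto $|\kk|\le k_c$, and let $L=-\hbar^2\nabla^2/2m+g_D|\psi|^2-\mu$. The Stratonovich equation of motion is
\begin{align}
i\hbar\,d\psi&=\PP\big\{(1-i\gamma_D)L\psi\,dt+i\hbar\,dW+V\psi\,dt-\hbar\psi\,dU\big\},\label{spgpe}\\
V(\rr)&=\hbar\int d^D\rr'\,\ve_D(\rr-\rr')\,\dot\rho(\rr'),\qquad \dot\rho=\frac2\hbar\,{\rm Im}\,(\psi^*\PP L\psi),\\
\langle dW^*(\rr)dW(\rr')\rangle&=\frac{2k_BT}{\hbar}\gamma_D\,\delta_C(\rr-\rr')\,dt,\qquad
\langle dU(\rr)dU(\rr')\rangle=\frac{2k_BT}{\hbar}\ve_D(\rr-\rr')\,dt .
\end{align}
Here $\delta_C$ is the kernel of $\PP$, and $\ve_D$ is the inverse Fourier transform of $\te_D$. Up to a projector term, $\dot\rho=-\nabla\cdot\mathbf j$, with $\mathbf j$ the particle current. The $\kk=0$ components of $V$ and $dU$ change only the global phase and are omitted.

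Equation~(\ref{spgpe}) has the form found in Ref.~\cite{BRM}, with new coefficients. All terms in their series are nonnegative, so the noise covariances are admissible. Friction and noise share the same coefficients, so the grand canonical equilibrium of the SPGPE is unchanged.

\subsection{Long wavelengths: absence of a white-noise limit}
As $q\to0$, the terms with $l\ne0$ vanish. Since $f$ is decreasing and $\sum_lw_{jl}\le1$, the limit can be taken term by term. Thus $|\kk|\,\te_D(\kk)\to\cA_D>0$, with
\begin{align}
\cA_1&=\frac{8a^2}{\sigma^2}\Sigma,\qquad \Sigma\equiv\sum_{j\ge1}B_jf(j),\label{A1}\\
\cA_2&=\frac{8a^2}{\sigma}\bigg[\sqrt2\int_{x_c}^\infty\frac{f(x)\,dx}{\sqrt x}+\sqrt{2\pi b}\sum_{j\ge1}B_j^2\,{\rm Li}_{-1/2}\big(e^{-b(j-\nu)}\big)\bigg].
\end{align}
By contrast, the kernels (\ref{cont}) tend to a constant in 1D and grow only logarithmically in 2D.

In 1D the approach to this limit can be bounded at all temperatures. For $q^2\le2$,
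\begin{equation}\label{IR}
\exp\Big[-\Big(b+\frac{2}{1-\nu}\Big)\frac{q^2}{8}\Big]\le\frac{|k|\,\te_1(k)}{\cA_1}\le1+q^2 .
\end{equation}
For the lower bound, keep the $l=0$ terms of Eq.~(\ref{eps1}) and use Eq.~(\ref{I2}). For the upper bound, the $l=0$ terms sum to at most $\Sigma$. The others sum to at most
\begin{equation}
\sum_{j\ge1}f(j+2/q^2)\le N(2/q^2)\le\frac{q^2}{2}N(1)\le\frac{q^2}{2}f(1)\le q^2\Sigma,
\end{equation}
where we used Eq.~(\ref{I1}), $b[1+N(1)]\ge1$ and $B_1=1/2$.

Every relevant wave number has $q^2\le8x_c$. If $\ec\ll\hbar\Omega$ and $\ec\ll k_BT$, the $1/|k|$ law therefore holds throughout the $C$-region. The potential is then a Hilbert transform of the current,
\begin{equation}\label{hilb}
V(r)\simeq\frac{\hbar\cA_1}{\pi}\;{\rm p.v.}\!\int\frac{j(r')}{r-r'}\,dr' ,
\end{equation}
and the correlations of $dU$ are logarithmic in distance. This replaces the local potential and spatially white noise obtained in Ref.~\cite{BRM} for the same long-wavelength regime.

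The singularity comes from scattering within a band, and does not rely on harmonic confinement. For any confining potential with discrete levels, each excited band has $\int d^d\zz\,\chi_0^2\chi_\alpha^2>0$. It contributes a positive multiple of $1/|\kk|$, which no other term can cancel.

\section{Relation to the continuum theory}\label{sec:cont}
\subsection{Time-domain representation}
Expanding the occupations in Eq.~(\ref{full}) in powers of $e^{b\nu}$ gives, for $|\varpi|\le1$,
\begin{equation}\label{fug}
\te_D^{\,\rm ex}(\kk,\omega)=\frac{8a^2\sigma^{D-2}}{q}\sum_{s\ge1}e^{sb\nu}\,\frac{2\sinh(sb\varpi/2)}{\varpi}\,Z(sb,\varpi),\qquad
Z(\tau,\varpi)=\sum_{j\ge1,\,l}w_{jl}\int d^{D-1}p_\perp\,e^{-\tau\bar x}.
\end{equation}
We now use the two identities
\begin{equation}
e^{-\tau y^2/2q^2}=\frac{q}{\sqrt{2\pi\tau}}\int_{-\infty}^\infty d\theta\,e^{-q^2\theta^2/2\tau+iy\theta},\qquad \sum_lw_{jl}e^{2il\theta}=c_j\cos^{2j}\theta,
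\end{equation}
with $y=\varpi+2l$. The sum over $j$ is the binomial series in Eq.~(\ref{gen}), and so
\begin{align}
Z(\tau,\varpi)&=\frac{q}{2\pi}\Big(\frac{2\pi}{\tau}\Big)^{D/2}e^{-\tau q^2/8}\int_{-\infty}^\infty d\theta\;e^{-q^2\theta^2/2\tau}\cos(\varpi\theta)\,\Phi_\tau(\theta),\label{Z}\\
\Phi_\tau(\theta)&=(1-e^{-\tau}\cos^2\theta)^{-d/2}-1\ge0 .
\end{align}
The variable $\theta$ is time in units of $1/\Omega$. The function $\Phi_\tau$ peaks every half period, when a reservoir atom returns to the superfluid. At long wavelength the Gaussian in Eq.~(\ref{Z}) covers a number of returns proportional to $1/q$. This is the origin of the infrared singularity.

\subsection{Nondegenerate reservoir}
The expressions for $\te_D$ require only $\nu<x_c$, so they also apply for $\mu<0$. Fix $q$, $x_c$ and $e^{b\nu}<1$, and let $b\to0$. With $\theta=\sqrt\tau\,v$,
\begin{equation}
\frac{\tau Z(\tau,0)}{q}=(2\pi)^{D/2-1}e^{-\tau q^2/8}\int dv\;e^{-q^2v^2/2}\,\tau^{d/2}\Phi_\tau(\sqrt\tau\,v).
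\end{equation}
The factor $\tau^{d/2}\Phi_\tau(\sqrt\tau v)$ is at most $(1+\tau)^{d/2}$, and it tends to $(1+v^2)^{-d/2}$ as $\tau\to0$. Dominated convergence therefore applies to both the integral and the sum over $s$. The ground-band term in 2D is $O(\sqrt b)$. We obtain
\begin{equation}
\te_D(\kk)\longrightarrow8a^2\sigma^{D-2}(2\pi)^{D/2-1}\frac{e^{b\nu}}{1-e^{b\nu}}\int_{-\infty}^\infty\frac{e^{-q^2v^2/2}\,dv}{(1+v^2)^{d/2}} .
\end{equation}
The integral equals $\pi e^{q^2/2}{\rm erfc}(q/\sqrt2)$ for $D=1$ and $e^{q^2/4}K_0(q^2/4)$ for $D=2$. Also $N_c\to e^{b\nu}/(1-e^{b\nu})$. The limit is thus exactly Eq.~(\ref{cont}), including its prefactor.

The continuum kernels are the contribution of a single passage through the superfluid. They are correct at fixed wave number when $\mu$ lies many trap quanta below the lowest band.

\subsection{Degenerate reservoir}
A low-dimensional superfluid has $0<\nu<x_c$. As $b\to0$ we now have $bf(x)\to(x-\nu)^{-2}$ and $bN_c\to(x_c-\nu)^{-1}$. Both $\te_D$ and $\te_D^{\,\rm cont}$ become proportional to $T$, and raising the temperature does not bring them into agreement.

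In 1D, Eqs.~(\ref{cont}) and (\ref{A1}) give, for $q\to0$,
\begin{equation}\label{ratio1}
\frac{\te_1}{\te_1^{\,\rm cont}}\simeq\sqrt{\frac2\pi}\,\frac{\Sigma}{N_c\,q}\;\xrightarrow{\;b\to0\;}\;\sqrt{\frac2\pi}\,\frac{x_c-\nu}{q}\sum_{j\ge1}\frac{B_j}{(j-\nu)^2}.
\end{equation}
At $\nu=0$ the last sum is
\begin{equation}
\int_0^1\frac{2\,dt}{t}\ln\frac{2}{1+\sqrt{1-t}}=\frac{\pi^2}{6}-2\ln^22 ,
\end{equation}
as follows from the substitution $t=4y(1-y)$. For $\mu\ll\ec$ the high-temperature ratio is therefore $0.546\,x_c/q$. The continuum kernel is too small for $q\ll x_c$ and too large for $x_c\ll q\ll1$. No choice of cutoff repairs it, since the dependence on $k$ is different.

In 2D we can bound the ratio at every temperature. Integration by parts and Eq.~(\ref{I1}) give
\begin{equation}
\int_{x_c}^\infty\frac{f(x)\,dx}{\sqrt x}=\frac{N_c}{\sqrt{x_c}}-\frac12\int_{x_c}^\infty\frac{N(x)\,dx}{x^{3/2}}\ge\frac{2N_c}{3\sqrt{x_c}} .
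\end{equation}
Keeping only the ground band in Eq.~(\ref{eps2}), we find for all $0<|\kk|<2k_c$
\begin{equation}\label{ratio2}
\frac{\te_2}{\te_2^{\,\rm cont}}\ge\frac{2\sqrt2}{3\sqrt{x_c}\;q\,e^{q^2/4}K_0(q^2/4)} .
\end{equation}
At fixed $k/k_c$ this bound grows as $1/[x_c\ln(1/x_c)]$ when $x_c\to0$. For $x_c=0.1$ it is about $2.9$ at $k=k_c/2$ and $8.6$ at $k=k_c/10$.

The difference affects sound damping. Linearizing the SPGPE about a uniform density $\rho_0$ gives an energy-damping contribution $\Gamma_k=\hbar\rho_0k^2\te_D/2m$ to the amplitude decay rate~\cite{KBlin}. With sound speed $c=\sqrt{\mu/m}$ and $\rho_0=\mu/g_D$, we find at long wavelength
\begin{equation}\label{sound}
\frac{\Gamma_k}{c|k|}\to\frac{\hbar\rho_0\cA_D}{2mc},\qquad \frac{\hbar\rho_0\cA_1}{2mc}=\frac{2a}{\sigma}\sqrt\nu\;\Sigma .
\end{equation}
The rate is linear in $|k|$, whereas Eq.~(\ref{cont}) gives $k^2$ in 1D and $k^2\ln(1/k)$ in 2D. This contribution adds to number damping and to the damping produced by the nonlinear c-field dynamics~\cite{Micheli}.

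\section{Regime of validity}\label{sec:valid}
\subsection{Markov approximation}
The periodic returns in Eq.~(\ref{Z}) might seem to conflict with a memoryless equation. We can bound their effect. First,
\begin{equation}
e^{-\tau\varpi^2/2q^2}Z(\tau,0)\le Z(\tau,\varpi)\le Z(\tau,0).
\end{equation}
The upper bound follows from $\Phi_\tau\ge0$. For the lower bound, pair the terms $\pm l$ in Eq.~(\ref{fug}). Relative to $\varpi=0$, each pair is multiplied by $e^{-\tau\varpi^2/2q^2}\cosh(2\tau\varpi l/q^2)$.

Next, $1\le\sinh(t)/t\le e^{|t|}$. Each of these exponential factors amounts to a shift of $\nu$ in Eq.~(\ref{fug}). For $|\varpi|\le1$ and $\nu+|\varpi|/2<1$ we therefore have
\begin{equation}\label{sandwich}
\te_D^{\,\rm ex}(\kk,0)\Big|_{\mu\to\mu-m\omega^2/2k^2}\;\le\;\te_D^{\,\rm ex}(\kk,\omega)\;\le\;\te_D^{\,\rm ex}(\kk,0)\Big|_{\mu\to\mu+\hbar|\omega|/2}.
\end{equation}
The static kernel is a positive superposition of values $f(x)$ with $x\ge1$, so Eq.~(\ref{I2}) bounds its logarithmic derivative with respect to $\nu$.

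Consider a Bogoliubov mode with $|\kk|\le k_c$. It has $\varpi^2/2q^2=\nu/2+q^2/8<x_c$ and $|\varpi|<2x_c$. If $x_c\le1/4$, the shifted values of $\nu$ stay below $1/2$, and the logarithmic derivative is at most $b+4$. Hence
\begin{equation}\label{markov}
\bigg|\ln\frac{\te_D^{\,\rm ex}(\kk,\omega)}{\te_D^{\,\rm ex}(\kk,0)}\bigg|\le\frac{\ec}{k_BT}+\frac{4\ec}{\hbar\Omega}.
\end{equation}
This is small for a low cutoff, whatever the value of $\hbar\Omega/k_BT$.

In 1D, Eq.~(\ref{markov}) applies to the whole kernel. On the Bogoliubov branch the lower of the two ground-band energies is $(|\varpi|/q-q/2)^2/2\le\nu/2<x_c$, so the $j=0$ term remains absent. In 2D the ground-band term of Eq.~(\ref{full}) varies with frequency on the scale $(\ec-\mu)/\hbar$. Its static value is appropriate for modes well below the cutoff, as in the 3D theory. The same qualification applies to the use of a single rate $\gamma_D$.

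\subsection{Strong confinement}
Let $b\to\infty$ at fixed $T$, $\mu$ and $\ec$, and write $\beta=1/k_BT$ and $n(E)=1/(e^{\beta(E-\mu)}-1)$. This limit lies in the regime excluded in Ref.~\cite{BRM}.

In 2D only the ground band survives, by Eq.~(\ref{thr}). With $\tilde g=mg_2/\hbar^2=\sqrt{8\pi}\,a/\sigma$,
\begin{align}
\te_2(\kk)&\simeq\frac{\tilde g^2}{\pi|\kk|}\sqrt{\frac{2\hbar^2}{m}}\int_{\ec}^\infty\frac{-n'(E)\,dE}{\sqrt{E-\hbar^2k^2/8m}},\\
\gamma_2&\simeq\frac{\beta\tilde g^2}{2\pi^2}\int_{\ec}^\infty\!\!\int_{\ec}^\infty dE_1\,dE_2\,\frac{n(E_1)n(E_2)[1+n(E_1+E_2-\mu)]}{\sqrt{4E_1E_2-\mu^2}} .
\end{align}
These are the coefficients for a strictly 2D reservoir.

In 1D the channel $(n_1,n_2,n_3)=(0,0,0)$ is closed, because it requires $y_1y_2=\nu^2/4<x_c^2$. By Eq.~(\ref{thr}) and parity, the leading channels are $(1,0,1)$ and $(0,1,1)$, each of weight $1/2$. Thus
\begin{equation}\label{arr}
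\cA_1\simeq\frac{4a^2}{\sigma^2}\,b\,e^{-b+\beta\mu},\qquad
\gamma_1\simeq\frac{\cA_1}{2\pi}\int_{\ec}^\infty\frac{dE}{E}\,n(E)\,e^{-\beta\mu^2/4E}.
\end{equation}
Both coefficients are activated, with activation energy $\hbar\Omega$. This is half the threshold for transverse excitation in a collision of two ground-band atoms~\cite{Mazets}, because the reservoir already contains singly excited atoms. All expressions in this subsection have relative corrections of order $e^{-b}$ times a power of $b$.

\subsection{Summary and discussion}
The results distinguish three regimes.

I.~\textit{Nondegenerate reservoir, $k_BT\gg\hbar\Omega$.} The continuum kernels (\ref{cont}) hold at fixed wave number.

II.~\textit{Low-dimensional superfluid, $k_BT\gtrsim\hbar\Omega$.} This is the regime for which Eq.~(\ref{cont}) was proposed. It should be replaced by Eqs.~(\ref{eps1}) and (\ref{eps2}), and the 3D number-damping rate by Eqs.~(\ref{gam1}) and (\ref{gam2}).

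III.~\textit{Low-dimensional superfluid, $k_BT<\hbar\Omega$.} The same expressions apply. The damping remains finite in 2D and is activated in 1D.

Two couplings were omitted in Sec.~\ref{sec:cfield}, both with two $C$-region atoms on one side of the collision. With single-particle energies, such a pair has total energy at most $2\ec<2\hbar\Omega$. It cannot place both atoms above the cutoff, and by parity it cannot leave the ground band. In 1D a collision within one band only exchanges momenta, so the evaporative process of Ref.~\cite{KBevap} is closed on this energy shell. In 2D that process is open and involves only the ground band. We have not included it.

Several restrictions remain. The condition $\mu\ll\hbar\Omega$ is still needed, and the use of bare levels neglects shifts of order $\mu$. The reservoir must stay thermal and respond linearly. Its collision rate must be small compared with $\Omega$, and the $1/|\kk|$ law applies only at wavelengths shorter than its mean free path. In 1D at large $b$, the reservoir equilibrates slowly, and higher-order processes eventually exceed the rates (\ref{arr}). Finally, we have treated a gas that is uniform along the weak directions. In a shallow trap the results can be used locally, at wavelengths short compared with the cloud.

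\section{Conclusions}
We have derived the number-damping and energy-damping terms of the low-dimensional SPGPE without assuming a 3D thermal cloud. Within the standard second-order reservoir theory, the coefficients hold for every value of $\hbar\Omega/k_BT$. They contain the earlier kernels as the nondegenerate limit. In the presence of a superfluid they differ from those kernels at leading order, even at high temperature.

For a low cutoff the 1D theory is particularly simple. The energy-damping potential is the Hilbert transform (\ref{hilb}), and its coefficient $\cA_1$ also fixes the number-damping rate through Eq.~(\ref{link}). Equation~(\ref{sound}) could be tested by measuring sound damping in a long waveguide as the transverse levels become populated. Comparison with simulations, and an extension to $\mu\gtrsim\hbar\Omega$, remain to be done.

\appendix*
\section{Cutoff dependence}
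\textit{One dimension.} The kernel (\ref{eps1}) does not contain $\ec$, whereas $\te_1^{\,\rm cont}$ is proportional to $N_c$. The rate $\gamma_1$ does depend on the cutoff. To find how, let $x_c\to0$ with $b$ and $\nu/x_c$ fixed, and sort the channels in Eq.~(\ref{gam1}).

The channel $(0,0,0)$ is closed. Channels with $n_1,n_2\ge1$ contribute $O(|\ln x_c|)$, by Eq.~(\ref{bes}). Channels with a ground-band atom and $|\kappa|>1$ contribute $O(1)$. In these $y_1y_2>1/4$, so a large occupation of one state is offset by an exponentially small occupation of the other.

There remain the channels $(0,n,n)$ and $(n,0,n)$ with $n\ge1$, each of weight $B_n$. Let $y$ be the energy of the ground-band atom. For $x_c<y<1$,
\begin{equation}
\cN=\frac{f(n)}{b^2(y-\nu)}\,[1+O(y)]
\end{equation}
uniformly in $n$. The error term contributes $O(|\ln x_c|)$, and the range $y>1$ contributes $O(1)$. Using $\int_{x_c}^\infty dy/[y(y-\nu)]=\nu^{-1}\ln[x_c/(x_c-\nu)]$, we obtain
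\begin{equation}\label{link}
\gamma_1=\frac{\cA_1}{2\pi}\,\frac{k_BT}{\mu}\ln\frac{\ec}{\ec-\mu}\;\big[1+O(x_c|\ln x_c|)\big].
\end{equation}
For $\mu\ll\ec$ this is $\cA_1k_BT/2\pi\ec$. To leading order Eq.~(\ref{link}) equals $\int_{|k|>k_c}(dk/2\pi)\,(\cA_1/|k|)\,n(\hbar^2k^2/2m)$. Number damping in 1D is thus the same scattering process as energy damping, with the ground-band atom carried across the cutoff.

\textit{Two dimensions without a cutoff.} The scheme of Ref.~\cite{KBred} puts all Bogoliubov excitations in the reservoir and keeps only the density coupling $H_\ve$. Define
\begin{equation}
e(x)=\sqrt{x(x+2\nu)},\qquad N_B(x)=\frac{1}{\exp[b\,e(x)]-1}.
\end{equation}
The kernel obtained there from a 3D continuum is
\begin{equation}\label{KB}
\tilde E_2^{\,\rm cont}=8a^2\int_{-\infty}^\infty\frac{e^{-v^2/2}\,dv}{\sqrt{v^2+q^2}}\,N_B\Big(\frac{v^2+q^2}{8}\Big).
\end{equation}
Our calculation carries over to that scheme. For elastic scattering within the ground band, the vertex acquires the Bogoliubov factor $(x+\nu)/e(x)=e'(x)$, which enters squared. The energy delta function supplies a factor $1/e'(x)$. The thermal factor is $-dN_B/de$. Their product is $-N_B'(x)$, so the ground-band term of Eq.~(\ref{eps2}) becomes
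\begin{equation}\label{KBq}
\tilde E_2^{(0)}=\frac{8\sqrt2\,a^2}{q}\int_{q^2/8}^\infty\frac{-N_B'(x)\,dx}{\sqrt{x-q^2/8}} .
\end{equation}
The excited bands add the positive term $\te_2^{\,\rm ex}$, which is unchanged to leading order in $\nu$.

Now hold $\mu/k_BT$ and $k\xi=q/\sqrt\nu$ fixed, where $\xi=\hbar/\sqrt{m\mu}$, and let $\nu\to0$. The function $N_B$ depends only on $x/\nu$ and $\mu/k_BT$. Rescaling $x$ by $\nu$ and $v$ by $\sqrt\nu$ shows that Eq.~(\ref{KB}) tends to a finite multiple of $a^2$, while Eq.~(\ref{KBq}) is proportional to $a^2/\nu$. Under tight confinement the continuum model therefore underestimates this kernel by a factor that grows as $\hbar\Omega/\mu$. This comparison shares the other approximations of Ref.~\cite{KBred}, and it does not apply to clouds with $\mu\gtrsim\hbar\Omega$.

\end{document}
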